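\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\inl}{in}
\DeclareMathOperator{\outl}{out}
\newcommand{\od}{\overrightarrow{\operatorname{diam}}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\title{An exact bound on oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f(d)$ denote the largest oriented diameter of a connected bridgeless simple graph of diameter $d$. The construction of Chv\'atal and Thomassen (1978) gives $f(d)\ge\lceil d^2/2\rceil+d$, and Ai et al.\ recently showed that this is optimal up to an additive $18$. We prove that $f(d)=\lceil d^2/2\rceil+d$ for every $d\ge17$. We also show that, for $d\ge4$, the oriented diameter is at most $\lfloor d^2/2\rfloor+18$ unless the graph has a vertex of eccentricity $d/2$ or two adjacent vertices of eccentricity $(d+1)/2$.

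The proof extends the orientation of a central subgraph one distance layer at a time. Its main step shows that either the cost of a whole layer can be saved, or that layer contains a vertex of small eccentricity. In the second case we rebuild the central subgraph around that vertex.
\end{abstract}

\textbf{Keywords.} Strong orientation, oriented diameter, eccentricity.

\section{Introduction}

Graphs in this paper are finite and simple. The eccentricity $\ecc(x)$ of a vertex $x$ in a connected graph $G$ is its largest distance to another vertex. The diameter and the radius of $G$ are the largest and the smallest eccentricity, and a centre is a vertex of smallest eccentricity. An orientation of $G$ is strong if each vertex can reach each other vertex along a directed path, and its diameter is then the largest directed distance. By a theorem of Robbins~\cite{Robbins}, the connected graphs with a strong orientation are exactly the bridgeless ones. For such a graph, the oriented diameter $\od(G)$ is the least diameter of a strong orientation.

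Let $f(d)$ be the maximum of $\od(G)$ over connected bridgeless graphs $G$ of diameter $d$. This function was introduced by Chv\'atal and Thomassen~\cite{CT}, who showed that
\[
\lceil d^2/2\rceil+d\le f(d)\le2d^2+2d;
\]
see Kwok, Liu and West~\cite{KLW} for the corrected construction when $d$ is odd. The leading coefficient of the upper bound was lowered to $1.373$ by Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV}, and to $1$ by Ai, Lei and Ren~\cite{ALR}. In 2026, Ai, Feng, Lei and Ren~\cite{AFLR} and Chen, Lin, Wang and Zheng~\cite{CLWZ} independently reached the optimal coefficient $1/2$. The two groups then proved together~\cite{A8} that
\[
f(d)\le\lceil d^2/2\rceil+d+18 .
\]
Exact values have been known only for $d\le3$. In particular, $f(2)=6$~\cite{CT} and $f(3)=9$~\cite{KLW,WC}, and both exceed the general lower bound. For the next case, the best known bounds are $12\le f(4)\le16$~\cite{FLLR}. Oriented diameter has also been bounded in terms of the minimum degree~\cite{Surmacs}, the maximum degree~\cite{DGS} and domination parameters~\cite{DMR,WC2}.

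Our main result is the following.

\begin{theorem}\label{thm:main}
Every connected bridgeless graph $G$ of diameter $d\ge4$ satisfies
\[
\od(G)\le\max\left\{\left\lceil\frac{d^2}{2}\right\rceil+d,\ \left\lfloor\frac{d^2}{2}\right\rfloor+18\right\}.
\]
Consequently, $f(d)=\lceil d^2/2\rceil+d$ for every $d\ge17$.
\end{theorem}

The values $f(4),\ldots,f(16)$ remain undetermined. In this range Theorem~\ref{thm:main} lowers the bound of~\cite{A8} by at least $d$, although for $d=4$ the bound of~\cite{FLLR} is better still.

We deduce Theorem~\ref{thm:main} from a stability statement. Call a graph of diameter $d$ \emph{centred} if it has a vertex of eccentricity $d/2$, or two adjacent vertices of eccentricity $(d+1)/2$. Only centred graphs need the linear term.

\begin{theorem}\label{thm:stability}
If a connected bridgeless graph $G$ of diameter $d\ge4$ is not centred, then $\od(G)\le\lfloor d^2/2\rfloor+18$.
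\end{theorem}

This is best possible apart from the constant: for every $d\ge4$, some graph that is not centred has oriented diameter at least $\lfloor d^2/2\rfloor$.

Our proof builds on~\cite{A8,CLWZ}. The central subgraph of Section~\ref{sec:central} and the potential used to estimate its distances come from those papers; we only allow a general pair of vertices and a general threshold. From~\cite{A8} we also take the weighting of attachments by their depth, the red--blue colouring of tree branches with an independent red class, and the idea of rebuilding the central subgraph. It is observed in~\cite[Section~3.1]{A8} that a vertex far from the base of a branch forces a second exit from that branch. The saving obtained there is bounded when the radius is close to $d/2$. Our main new step, Lemma~\ref{lem:cone}, orients all such exits simultaneously and saves the cost of a whole layer, which is about $d$. When this saving is unavailable, we obtain two nearby vertices of small eccentricity, and these determine a better central subgraph. We include proofs of all the facts we use.

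We use the following notation. Distances without a subscript are taken in $G$, a geodesic is a shortest path, and $(x)_+=\max\{x,0\}$. From now on $G$ is connected and bridgeless, with radius $\rho$ and diameter $d=2r+\varepsilon\ge4$, where $\varepsilon\in\{0,1\}$. For every integer $R$, let $A_R=R(R+1)\ge0$. Thus $A_R=A_{R-1}+2R$. Finally, put
\[
L=\lfloor d^2/2\rfloor=A_r+A_{r-1+\varepsilon}.
\]

Section~\ref{sec:central} constructs the central subgraph, and Section~\ref{sec:regions} extends its orientation. Section~\ref{sec:pair} finds the two nearby vertices. Section~\ref{sec:rebuild} rebuilds the central subgraph at these vertices and proves both theorems.

\section{A labelled central subgraph}\label{sec:central}

We first introduce labels that record directed distances while an orientation is being built. We then construct the central subgraph, whose labels are given by Lemma~\ref{lem:central}.

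A \emph{core} is a nonempty oriented subgraph $H$ of $G$, with two integer labels $\inl(x)$ and $\outl(x)$ at each vertex, such that the directed distances in $H$ satisfy
\begin{equation}\label{eq:core}
\dist_H(x,y)\le\outl(x)+\inl(y)\qquad(x,y\in V(H)).
\end{equation}
We \emph{extend} a core by orienting further edges so that each new vertex $x$ is reached from an old vertex $e$ by a directed path, of length $\ell$ say, and reaches an old vertex $e'$ by a directed path of length $\ell'$. We let $\inl(x)$ and $\outl(x)$ be the least possible values of $\inl(e)+\ell$ and $\ell'+\outl(e')$. Old labels are kept, so \eqref{eq:core} remains true. If a core contains every vertex, then $\od(G)\le\max\inl+\max\outl$. Reversing all arcs and interchanging the two labels gives another core. Hence every statement about cores has a \emph{reversed form}.

A vertex outside the current core is \emph{free}. A set $W\subseteq V(G)$ is a \emph{region} if it contains all neighbours of its free vertices. The vertices of $W$ in the core are its \emph{anchors}. A \emph{height function of depth $R$} is a map $h\colon W\to\{0,\ldots,R\}$ such that, for each free $x\in W$, all neighbours of $x$ have height within one of $h(x)$, and some neighbour has height $h(x)-1$. The value $R$ need not be attained. Vertices of height zero are necessarily anchors.

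A region with such a function has \emph{type $(I,O,R)$} if every anchor $e$ satisfies
\[
\inl(e)\le I+h(e),\qquad \outl(e)\le O+h(e).
\]
It has \emph{in-relaxed type $(I,O,R)$} if the same holds, except that anchors of positive height need only satisfy $\inl(e)\le I+2R-1+h(e)$ in place of the first inequality. For \emph{out-relaxed type}, we instead weaken the second inequality at these anchors to $\outl(e)\le O+2R-1+h(e)$. A region of type $(I,O,R)$ also has both relaxed types.

Extensions made for a region will only orient edges that have a free end in that region, so disjoint regions can be treated independently. A region has \emph{cost $(I',O')$} if such an extension puts all its vertices in the core with $\inl\le I'$ and $\outl\le O'$.

We now describe the central subgraph, following~\cite{A8}. Let $p,q$ be vertices at distance $n=t+k$, where $t\ge1$ and $k\ge0$ are integers, and let $Q=Q_0\cdots Q_n$ be a geodesic from $p$ to $q$. Write $a=\dist(p,\cdot)$ and $b=\dist(q,\cdot)$, and define
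\[
h_X=b-k-1,\qquad h_Y=a-t,\qquad X=\{x:h_X(x)\ge h_Y(x)\},\qquad Y=V(G)\setminus X.
\]
Since $h_X+h_Y\ge-1$, we have $h_X\ge0$ on $X$ and $h_Y\ge0$ on $Y$. Edges between $X$ and $Y$ are \emph{crossing}. The vertex $Q_i$ lies in $X$ exactly when $i<t$. Put $u=Q_{t-1}$ and $v=Q_t$, call $uv$ the \emph{critical edge}, and define
\[
\mu=\dist_{G-uv}(p,q)-n .
\]

Choose shortest-path trees $T_p$ and $T_q$ rooted at $p$ and $q$, both containing $Q$. A step towards $p$ in $T_p$ lowers $h_Y$ by one and $h_X$ by at most one. Hence the $T_p$-path from $p$ to a vertex of $X$ lies in $X$. Likewise, the $T_q$-path from a vertex of $Y$ to $q$ lies in $Y$.

For each crossing edge $xy\ne uv$ with $x\in X$, form a directed cycle as follows. Start where the $T_p$-path to $x$ leaves $Q$, follow that path to $x$, cross to $y$, follow $T_q$ until it meets $Q$, and return backwards along $Q$. These cycles agree on common edges, and all contain the arc $v\to u$. There is at least one of them because $uv$ is not a bridge. Their union $H$ is therefore strongly oriented. We call it the \emph{central subgraph for $(p,q,t)$}. As $H$ contains every crossing edge, $X$ and $Y$ are regions, with height functions $h_X$ and $h_Y$.

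\begin{lemma}\label{lem:central}
Suppose that $\ecc(p)\le t+R_Y$ and $\ecc(q)\le k+1+R_X$. Put $M=\min\{2R_X+2,\,2R_Y+1\}$ and $c=(M+1-2R_Y)_+$. Then $\mu\le M$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] $H$ can be labelled as a core so that $X$ has type $(2t,\,2k+M+1,\,R_X)$ and $Y$ has in-relaxed type $(2t+c,\,2k,\,R_Y)$.
\item[\textup{(ii)}] If $R_X=r-1+\varepsilon$ and $R_Y=r$, then $H$ can be labelled as a core so that $X$ has out-relaxed type $(2t,\,2k+\max\{4,\mu-2\}-\varepsilon,\,R_X)$ and $Y$ has in-relaxed type $(2t+1+\varepsilon,\,2k,\,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $xy$ be a crossing edge with $x\in X$. Then $h_Y(x)\le\min\{R_X,R_Y\}$ and $h_X(y)\le\min\{R_X,R_Y-1\}$, so
\begin{equation}\label{eq:crossing}
a(x)+1+b(y)=n+h_Y(x)+h_X(y)+2\le n+M .
\end{equation}
Taking $xy\ne uv$ gives $\mu\le M$.

Let $\varphi=a$ on $X$ and $\varphi=n+M-b$ on $Y$. By \eqref{eq:crossing}, $\varphi$ increases by at least one along each arc of $H$ outside $Q$. It decreases by $M+1$ along $v\to u$, and by one along each other arc of $H$ on $Q$. Thus a directed $x$--$y$ path in $H$ has length at most $\varphi(y)-\varphi(x)+2n+M$, and at most $\varphi(y)-\varphi(x)+2n-2$ if it avoids $v\to u$. The labels
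\[
\inl=\varphi+t,\qquad \outl=2n+M-t-\varphi
\]
therefore satisfy \eqref{eq:core}. A path ending at $v$ or starting at $u$ avoids $v\to u$, so these labels also satisfy
\begin{equation}\label{eq:ends}
\dist_H(x,v)\le\outl(x)+2t-2,\qquad \dist_H(u,y)\le2k-1+\inl(y).
\end{equation}
In terms of heights, we have
\[
\begin{array}{lll}
\text{on }X:&\inl=2t+h_Y\le2t+h_X,&\outl=2k+M-h_Y\le2k+M+1+h_X,\\[2pt]
\text{on }Y:&\inl=2t+M-1-h_X\le2t+M+h_Y,&\outl=2k+1+h_X\le2k+h_Y.
\end{array}
\]

Let $y\in Y$ have height zero. If $y\ne v$, a neighbour $y^-$ of $y$ closer to $p$ lies in $X$, has $\inl(y^-)=2t-1$, and sends an arc to $y$. If $y=v$, we use \eqref{eq:ends}. In both cases $\dist_H(x,y)\le\outl(x)+2t$ for all $x\in V(H)$. We may thus reset $\inl(y)$ to $2t+c$ for all such $y$. This proves (i).

In (ii) we have $M=d$ and $c=1+\varepsilon$. Put $O=2k+\max\{4,\mu-2\}-\varepsilon$. Anchors of positive height in $X$ satisfy the required bound, since $2k+M+1\le O+2R_X-1$. It remains to check that we may reset $\outl(x)$ to $O$ at every $x\in X$ of height zero.

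If $x\ne u$, a neighbour $x^+$ of $x$ closer to $q$ lies in $Y$, has $\outl(x^+)=2k$, and receives an arc from $x$. This suffices, as $O\ge2k+1$. For $x=u$, \eqref{eq:ends} covers every target whose in-label was not reset. A target $y\ne v$ whose in-label was reset is reached through $y^-$ in at most $2k+2t-1$ steps. Finally, a shortest $p$--$q$ path in $G-uv$ contains a crossing edge $x'y'$ with $x'\in X$ and $a(x')+1+b(y')\le n+\mu$. The directed cycle of this edge has length at most $2n+\mu$. Hence $\dist_H(u,v)\le2n+\mu-1\le O+2t+c$.
\end{proof}

\section{Orienting the regions}\label{sec:regions}

The aim of this section is Lemma~\ref{lem:saving}, which bounds the cost of a region in terms of the eccentricities in its first few layers. It combines two operations. Lemma~\ref{lem:colour} absorbs one layer and confines the larger out-labels to single branches of a forest. Lemma~\ref{lem:cone} then treats one such branch.

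A region $W$ with a height function $h$ of depth $R$ is an \emph{$(I,O,R)$-cone} if it has exactly one vertex $\xi$ of height zero, called its \emph{apex}, if $\dist(\xi,x)\le h(x)$ for all $x\in W$, and if every anchor $e$ satisfies
\[
\inl(e)\le I+h(e),\qquad\outl(e)\le O-h(e).
\]
In particular, such a cone has type $(I,O,R)$.

\begin{lemma}\label{lem:colour}
Let $W$ have in-relaxed type $(I,O,R)$, where $R\ge1$. The core can be extended so that the vertices of positive height in $W$ split into regions with height function $h-1$, as follows. One region, possibly empty, has type $(I+2R,O+1,R-1)$. Each other region is an $(I+1,O+2R,R-1)$-cone whose apex was a free vertex of height one.
\end{lemma}

\begin{proof}
Give each free vertex of $W$ a \emph{parent}, namely a neighbour whose height is smaller by one. The edges joining free vertices to free parents form a forest on the free vertices. Call its components \emph{branches}. A branch has a unique vertex of least height, its \emph{base}. The parent of the base is an anchor, and the edge between them is the \emph{stem}. A branch is \emph{low} if its base has height one. Colour red the vertices of a maximal family of pairwise nonadjacent low branches. Colour blue all other vertices of positive height in $W$, including anchors.

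Consider each edge $xy$, other than a stem, that leaves a red branch at $x$. Then $y$ is not red. Direct $xy$ from $x$ to $y$. Follow parents from $x$ to an anchor and direct this path towards $x$. Follow parents from $y$ to an anchor and direct this path, which may be trivial, away from $y$. These directions are consistent, since parent edges point towards red children and away from blue children.

The path to $x$ starts at an anchor of height zero, and the path from $y$ ends at an anchor $e$ with $\outl(e)\le O+h(e)$. As $h(x),h(y)\le R$, each new core vertex $z$ satisfies
\begin{equation}\label{eq:colour}
\begin{array}{lll}
\inl(z)\le I+h(z),&\outl(z)\le O+2R+1-h(z)&\text{if $z$ is red},\\[2pt]
\inl(z)\le I+2R+1-h(z),&\outl(z)\le O+h(z)&\text{if $z$ is blue}.
\end{array}
\end{equation}

Since no stem is a bridge, the base of every red branch enters the core. By maximality, every blue low branch is adjacent to a red branch, so its base enters the core too. Thus no free vertex of height one remains in $W$. Also, every edge leaving a red branch is now in the core. Each red branch, and the set of all blue vertices, is therefore a region with height function $h-1$. By \eqref{eq:colour}, each red branch is a cone as claimed, with its base as apex. The type of the blue region follows from \eqref{eq:colour} for new anchors, and from the in-relaxed type of $W$ for old ones.
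\end{proof}

Iterating this lemma gives a labelled version of the radius theorem of Chv\'atal and Thomassen~\cite{CT}.

\begin{lemma}\label{lem:radius}
A region of in-relaxed or out-relaxed type $(I,O,R)$ has cost $(I+A_R,O+A_R)$.
\end{lemma}

\begin{proof}
By reversal, assume that the type is in-relaxed. Vertices of height zero already have $\inl\le I$ and $\outl\le O$, which settles $R=0$. For $R\ge1$, apply Lemma~\ref{lem:colour} and induction, using $A_{R-1}+2R=A_R$.
\end{proof}

We will need one truncated form of the same construction.

\begin{lemma}\label{lem:short}
Let $W$ have in-relaxed type $(I,O,R)$, and let $\ell\ge1$. The core can be extended so that $W$ has in-relaxed type $(I,O+2\ell-1,R)$ and the following holds. Every free $x\in W$ of height one has a neighbour $w$ of height zero such that each path from $x$ to $V(G)\setminus W$ avoiding the edge $xw$ contains a vertex of $W$ of height greater than $\ell$.
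\end{lemma}

\begin{proof}
Carry out the construction of Lemma~\ref{lem:colour} while ignoring the vertices of $W$ of height greater than $\ell$. The bounds \eqref{eq:colour} hold with $\min\{R,\ell\}$ in place of $R$, which gives the stated type. The base of each blue low branch still enters the core. So a vertex $x$ of height one that remains free is the base of a red truncated branch whose only edge to the rest of the truncated region is its stem $xw$.
\end{proof}

The next lemma separates the vertices of a cone for which the apex is as good an exit as any other anchor. The diameter of $G$ limits their height. All other vertices have a shortcut, which we use to absorb a layer without increasing the bound $O$.

\begin{lemma}\label{lem:cone}
Let $W$ be an $(I,O,R)$-cone with apex $\xi$, where $R<\rho$, and put $g=d-\ecc(\xi)$. The core can be extended so that $W$ splits into regions $W_1$ and $W_2$ with the following properties.
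\begin{enumerate}
\item[\textup{(i)}] With the height function $h$, the region $W_1$ has out-relaxed type $(I,O,g)$.
\item[\textup{(ii)}] If $W_2$ is nonempty, then, with the height function $h-1$, it has both type $(I+2R+1,O,R-1)$ and in-relaxed type $(I+4,O,R-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in W$, consider the walks from $x$ that meet the core exactly in their last vertex. They stay in $W$. Let $\beta(x)$ be the minimum of $\ell-h(e)$ over these walks, where $\ell$ is the length and $e$ is the last vertex. Thus $\beta(e)=-h(e)$ at anchors, and $\beta(x)=1+\min_{y\sim x}\beta(y)$ at free vertices. Heights change by at most one along these walks, and one of the walks descends at every step. Hence $-h\le\beta\le h$. Define
\[
W_1=\{x\in W:\beta(x)=h(x)\},\qquad W_2=W\setminus W_1 .
\]
The only anchor in $W_1$ is $\xi$.

We first bound the heights in $W_1$. Let $z$ be a vertex farthest from $\xi$. Every vertex of $W$ is within distance $R<\rho$ of $\xi$, so $z\notin W$. For $w\in W_1$, a geodesic from $w$ to $z$ must therefore meet an anchor; let $e$ be the first one. Then
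\[
d\ge\dist(w,z)\ge\beta(w)+h(e)+\dist(e,z)\ge h(w)+\dist(\xi,e)+\dist(e,z)\ge h(w)+\ecc(\xi).
\]
So $h\le g$ on $W_1$.

For each free $x\in W_1$, choose a neighbour $x^-$ of height $h(x)-1$. Since $\beta(x^-)\ge\beta(x)-1=h(x^-)$, it lies in $W_1$. For each free $y\in W_2$, choose a neighbour $y^+$ with $\beta(y^+)=\beta(y)-1$. Since $\beta(y^+)<h(y)-1\le h(y^+)$, it lies in $W_2$. Now take each edge $xy$ with $x\in W_1$, $y\in W_2$ and at least one free end. The chosen edges give a path from $\xi$ to $x$ in $W_1$, and a path from $y$ to an anchor $e$ in $W_2$. Direct their union with $xy$ from $\xi$ to $e$. The directions are consistent. Afterwards $W_1$ and $W_2$ are regions.

The path from $y$ to $e$ has length $\beta(y)+h(e)$, and $\outl(e)\le O-h(e)$. Moreover, $\beta(y)\le h(y)-1\le h(x)\le g$. A new core vertex $z$ on the path from $\xi$ to $x$ thus satisfies
\[
\inl(z)\le I+h(z),\qquad \outl(z)\le h(x)-h(z)+1+\beta(y)+O\le O+2g+1-h(z).
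\]
As $h(z)\ge1$, this proves (i). A new core vertex $z$ on the path from $y$ to $e$ satisfies
\[
\outl(z)\le O+\beta(z)\le O+h(z)-1,\qquad
\inl(z)\le I+h(x)+1+\beta(y)-\beta(z)\le I+2R+h(z),
\]
where we used $h(x)\le R$ and $\beta(y)\le R-1$. The old anchors of $W_2$ satisfy the same final bounds. Each vertex of height one in $W_2$ is either an old anchor or now receives an arc from $\xi$. It is therefore in the core, with in-label at most $I+1$. Hence $h-1$ is a height function on $W_2$, and both types in (ii) follow.
\end{proof}

For an integer $j\ge0$, put $\lambda=\lfloor j/2\rfloor$ and $\kappa=\lceil j/2\rceil$, and define
\[
I_j(R)=A_{R-\lambda}+\lambda(\lambda+3),\qquad O_j(R)=A_{R-\kappa}+\kappa(\kappa+1).
\]
The values we need are
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\\hline
I_j(R)&A_R&A_R&A_{R-1}+4&A_{R-1}+4&A_{R-2}+10\\
O_j(R)&A_R&A_{R-1}+2&A_{R-1}+2&A_{R-2}+6&A_{R-2}+6
\end{array}
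\]
Each increase of $j$ by one saves about $2R$ in one of the two directions.

\begin{lemma}\label{lem:saving}
Let $W$ have in-relaxed type $(I,O,R)$, where $R\le\rho$, and write $\eta(x)=\ecc(x)+R-h(x)-d$. Suppose that
\begin{equation}\label{eq:hyp}
2\eta(x)+h(x)>j\qquad\text{for every free $x\in W$ with }h(x)\le j.
\end{equation}
Then $W$ has cost $(I+I_j(R),\,O+O_j(R))$. Condition \eqref{eq:hyp} always holds if $j<\rho+R-d$.
\end{lemma}

\begin{proof}
The last assertion follows from $\eta(x)\ge\rho+R-d-h(x)$. For the first, we use induction on $j$. The case $j=0$ is Lemma~\ref{lem:radius}. Since $I_j(R),O_j(R)\ge0$, vertices of height zero satisfy the bounds, and we may assume $j,R\ge1$. Lowering the depth and all heights by the same amount leaves $\eta$ unchanged. We will also use the identity $2R+A_{R-1-i}=A_{R-i}+2i$.

Apply Lemma~\ref{lem:colour}. The region of type $(I+2R,O+1,R-1)$ satisfies \eqref{eq:hyp} with $j-1$. By the reversed form of the induction hypothesis, it has cost
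\[
\bigl(I+2R+O_{j-1}(R-1),\ O+1+I_{j-1}(R-1)\bigr)=\bigl(I+I_j(R),\ O+O_j(R)-1\bigr).
\]

Next consider one of the $(I+1,O+2R,R-1)$-cones. By \eqref{eq:hyp}, its apex $\xi$ has $\eta(\xi)\ge\kappa$, so $g=d-\ecc(\xi)$ satisfies $0\le g\le R-1-\kappa$. Apply Lemma~\ref{lem:cone}. By Lemma~\ref{lem:radius}, $W_1$ has cost $(I+1+A_g,\,O+2R+A_g)$. This is within the required bounds, because $1+A_g\le A_{R-\lambda}$ and $2R+A_g\le A_{R-\kappa}+2\kappa$.

If $W_2$ is nonempty, it has type $(I+2R,O+2R,R-2)$ with height function $h-2$. For $j=1$, Lemma~\ref{lem:radius} suffices, since $2R+A_{R-2}=O_1(R)\le I_1(R)$. For $j\ge2$, the region $W_2$ satisfies \eqref{eq:hyp} with $j-2$, and so has cost
\[
\bigl(I+2R+I_{j-2}(R-2),\ O+2R+O_{j-2}(R-2)\bigr)=\bigl(I+I_j(R)-2,\ O+O_j(R)\bigr).\qedhere
\]
\end{proof}

\section{Finding a close pair}\label{sec:pair}

In this section we assume $\rho\ge r+1$ and apply Lemma~\ref{lem:saving} to the two sides of a central subgraph. Lemma~\ref{lem:large} disposes of graphs of large radius. For the others, Lemma~\ref{lem:pair} turns a failure of \eqref{eq:hyp} into two nearby vertices of small eccentricity.

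Write $\rho=r+\varepsilon+s$, so that $0\le s\le r$. Let $p$ be a centre and let $q$ be a vertex at distance $\rho$ from $p$. All regions below have depth at most $r+1\le\rho$. We write $j_X$ and $j_Y$ for the values of $j$ used on $X$ and $Y$ in Lemma~\ref{lem:saving}.

\begin{lemma}\label{lem:large}
If $s\ge3$, then $\od(G)\le L+18$.
\end{lemma}

\begin{proof}
Take the central subgraph for $(p,q,t)$ with $t=s+\varepsilon$, so that $k=r$. Lemma~\ref{lem:central}(i) applies with $R_X=r-1+\varepsilon$, $R_Y=r$ and $M=d$. Thus $X$ has type $(2t,\,2r+d+1,\,r-1+\varepsilon)$, and $Y$ has in-relaxed type $(2t+1+\varepsilon,\,2r,\,r)$. Condition \eqref{eq:hyp} is automatic when $j_X<s-1+\varepsilon$ and $j_Y<s$. Lemma~\ref{lem:saving} gives the following bounds on the labels of all vertices.
\[
\begin{array}{l|cc|lll}
&j_X&j_Y&\max\inl&\max\outl&\text{sum}\\\hline
\varepsilon=0,\ s\in\{3,4\}&1&2&A_{r-1}+2s+5&A_r+5&L+2s+10\\
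\varepsilon=0,\ s\ge5&3&4&A_{r-2}+2s+11&A_{r-2}+2r+11&L-4r+2s+26\\
\varepsilon=1,\ s=3&2&2&A_{r-1}+14&A_{r-1}+4r+4&L+18\\
\varepsilon=1,\ s\ge4&3&3&A_{r-1}+2s+8&A_{r-2}+4r+8&L-2r+2s+18
\end{array}
\]
Since $s\le r$, every sum is at most $L+18$.
\end{proof}

For integers $t\ge1$ and $k\ge0$, call an ordered pair $(x,y)$ of vertices a \emph{$(t,k)$-pair} if
\[
\dist(x,y)=t+k,\qquad\ecc(x)\le r+t,\qquad\ecc(y)\le r+\varepsilon+k.
\]
These are the hypotheses under which Lemma~\ref{lem:central}(ii) applies to $(x,y,t)$. A $(t,k)$-pair is \emph{close} if $t\le2+\varepsilon$ and $k\le3$.

\begin{lemma}\label{lem:pair}
If $\rho\ge r+1$ and $\od(G)>L+18$, then $G$ has a close pair.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:large}, $s\le2$. We first find a vertex $x$ with $\dist(p,x)=s+i$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $1\le i\le3+\varepsilon$ and $\ecc(x)\le r+i$;
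\item[(b)] $s\ge1$, $1\le i\le1+\varepsilon$ and $\ecc(x)=r+i+1$.
\end{enumerate}
In each of the three cases below, one region has depth $r+\varepsilon$ and height function $h=\dist(p,\cdot)-s$. In that region $\eta(x)=\ecc(x)-r-h(x)$. We suppose that no vertex satisfies (a) or (b), which gives \eqref{eq:hyp} for the value of $j$ used there.

\emph{Odd $d$ and $s=0$.} Take the core $\{p\}$ with both labels zero. The region $V(G)$ has type $(0,0,r+1)$, and $j=2$ gives $\od(G)\le2A_r+6=L+6$.

\emph{Odd $d$ and $s\in\{1,2\}$.} Use Lemma~\ref{lem:central}(i) for $(p,q,s)$, with $k=r+1$, $R_X=r-1$, $R_Y=r+1$ and $M=2r$. Then $X$ has type $(2s,\,4r+3,\,r-1)$, and $Y$ has in-relaxed type $(2s,\,2r+2,\,r+1)$. Take $j_X=0$ and $j_Y=4$. As $r\ge2$, all labels satisfy
\[
\inl\le A_{r-1}+2s+10,\qquad\outl\le A_{r-1}+\max\{4r+3,2r+8\}\le A_{r-1}+4r+4.
\]
Hence $\od(G)\le L+2s+14$.

\emph{Even $d$.} Here $s\in\{1,2\}$. Exchange the roles of the two vertices and use Lemma~\ref{lem:central}(i) for $(q,p,r+1)$, with $k=s-1$, $R_X=r$, $R_Y=r-1$ and $M=2r-1$. Now $h_X=\dist(p,\cdot)-s$. The region $X$ has type $(2r+2,\,2r+2s-2,\,r)$, and $Y$ has in-relaxed type $(2r+4,\,2s-2,\,r-1)$. Taking $j_X=3$ and $j_Y=0$ gives $\inl\le A_r+6$ and $\outl\le A_{r-1}+2s+6$. Hence $\od(G)\le L+2s+12$.

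Each case contradicts $\od(G)>L+18$, so $x$ exists. If (a) holds, then $(p,x)$ is a close $(s+\varepsilon,\,i-\varepsilon)$-pair.

Suppose that (b) holds. Start again, and use Lemma~\ref{lem:central}(i) for $(p,x,s)$, with $k=i$, $R_X=r$, $R_Y=r+\varepsilon$ and $M=d+1$. Then $X$ has type $(2s,\,2i+d+2,\,r)$, and $Y$ has in-relaxed type $(2s+2-\varepsilon,\,2i,\,r+\varepsilon)$. If \eqref{eq:hyp} held with $j=2$ on both sides, we would obtain
\[
\inl\le A_{r-1+\varepsilon}+2s+6-\varepsilon,\qquad\outl\le A_r+2i+4+\varepsilon,
\]
and so $\od(G)\le L+2(s+i)+10\le L+18$. Therefore some vertex $y$ of height $i'\in\{1,2\}$ has $\eta(y)\le0$. If $y\in Y$, then $y$ and $i'$ satisfy (a). If $y\in X$, then $\dist(x,y)=i+1+i'$ and $\ecc(y)\le r+\varepsilon+i'$, so $(x,y)$ is a close $(i+1,i')$-pair.
\end{proof}

\section{Rebuilding at a close pair}\label{sec:rebuild}

It remains to orient a graph that has a close pair. If its critical edge has a short detour, we use the central subgraph of the pair. Lemma~\ref{lem:detour} treats the opposite case, in which one side of that edge can be made into a cone. Lemmas~\ref{lem:odd} and~\ref{lem:even} then complete the two parities.

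From now on $(p,q)$ denotes a $(t,k)$-pair, and $p$ need not be a centre. The symbols $n=t+k$, $a$, $b$, $Q$, $uv$ and $\mu$ are as in Section~\ref{sec:central}.

\begin{lemma}\label{lem:detour}
Suppose that $\rho\ge r+1$ and that $(p,q)$ is a close $(t,k)$-pair. If $\mu\ge2k+2$ and $\ecc(v)>r+\varepsilon$, then $\od(G)\le L+18$.
\end{lemma}

\begin{proof}
Let $H$ be the central subgraph for $(p,v,t)$, built on the geodesic $Q_0\cdots Q_t$. Its parts are
\[
Y=\{y:a(y)=t+\dist(v,y)\},\qquad X=V(G)\setminus Y,
\]
and $q\in Y$. Label $H$ by $\inl(x)=\dist_H(u,x)$ and $\outl(x)=\dist_H(x,u)$. We have $a\le r+t$ everywhere and $\dist(v,\cdot)\le r$ on $Y$. So each cycle defining $H$ has length at most
\[
(t-1)+(r+t)+1+r+1=2r+2t+1,
\]
and each of these cycles passes through $u$.

On $Y$ use the height function $h=\dist(v,\cdot)$. An anchor $y$ lies on a defining cycle that continues from $y$ to $u$ in exactly $h(y)+1$ steps. Thus $\outl(y)\le1+h(y)$ and $\inl(y)\le2r+2t-h(y)$. After reversal, $Y$ is a $(1,\,2r+2t,\,r)$-cone with apex $v$, and $d-\ecc(v)\le r-1$. Apply Lemma~\ref{lem:cone}, and then Lemma~\ref{lem:radius} to $W_1$ and to the in-relaxed type of $W_2$. Reversing back, we find that $Y$ has cost $(A_r+2t,\,A_{r-1}+5)$.

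On $X$ we measure heights from $q$. Every $x\in X$ satisfies
\begin{equation}\label{eq:ax}
a(x)\le t-1+\dist(v,x)\le t-1+k+b(x).
\end{equation}
Suppose that $x\in X\setminus\{u\}$ has $b(x)\le k+1$. A geodesic from $x$ to $q$ avoids $u$, because $b(u)=k+1$. The $T_p$-path from $p$ to $x$ lies in $X$, and so avoids $v$. By \eqref{eq:ax}, these form a $p$--$q$ walk in $G-uv$ of length at most $n+2k+1$. This contradicts $\mu\ge2k+2$.

Hence $h=b-k-1$ is a height function of depth $r-1+\varepsilon$ on $X$, and it vanishes only at $u$. An anchor $x\ne u$ is reached from $u$ along $Q$ and $T_p$, and lies on a defining cycle. By \eqref{eq:ax},
\[
\inl(x)\le t-1+a(x)\le2n-1+h(x),\qquad\outl(x)\le2r+2t.
\]
As $t\le2+\varepsilon$, the region $X$ has out-relaxed type $(2n-1,\,6,\,r-1+\varepsilon)$. By Lemma~\ref{lem:radius}, both regions now have cost $(A_r+2n,\,A_{r-1+\varepsilon}+6)$. Since $n\le6$, we obtain $\od(G)\le L+2n+6\le L+18$.
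\end{proof}

\begin{lemma}\label{lem:odd}
Let $d$ be odd. If $G$ is centred, then $\od(G)\le L+\max\{7,d+1\}$. If $G$ is not centred and has a close pair, then $\od(G)\le L+18$.
\end{lemma}

\begin{proof}
For any $(t,k)$-pair, Lemmas~\ref{lem:central}(ii) and~\ref{lem:radius} give $\inl\le A_r+2t+2$ and $\outl\le A_r+2k+\max\{3,\mu-3\}$. Hence
\begin{equation}\label{eq:odd}
\od(G)\le L+2n+\max\{5,\mu-1\},\qquad\text{where }\mu\le d.
\end{equation}
Since $\rho\ge r+1$, the graph $G$ is centred exactly when it has a $(1,0)$-pair. This proves the first assertion.

For the second, choose a close pair $(p,q)$ with $n$ minimum. Then $n\ge2$. If $k=0$, then $(q,p)$ is a close $(1,t-1)$-pair, so we may assume $k\ge1$. Now $\ecc(v)>r+1$, since otherwise $(p,v)$ would be a close $(t,0)$-pair at a smaller distance. If $\mu\ge2k+2$, apply Lemma~\ref{lem:detour}. Otherwise $\mu\le7$ and $n\le6$, and \eqref{eq:odd} gives the bound.
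\end{proof}

\begin{lemma}\label{lem:even}
Let $d$ be even. If $G$ is not centred and has a close pair, then $\od(G)\le L+18$.
\end{lemma}

\begin{proof}
Every vertex has eccentricity greater than $r$. Let $(p,q)$ be a close $(t,k)$-pair, so $t\le2$ and $k\le3$. By Lemma~\ref{lem:detour}, we may assume $\mu\le2k+1\le7$. In the labelling of Lemma~\ref{lem:central}(ii), $X$ then has out-relaxed type $(2t,\,2k+5,\,r-1)$, and $Y$ has in-relaxed type $(2t+1,\,2k,\,r)$. Apply Lemma~\ref{lem:short} to $Y$ with $\ell=t+1$. Afterwards $Y$ has in-relaxed type $(2t+1,\,2k+2t+1,\,r)$.

Suppose first that every free vertex of height one in $Y$ has eccentricity at least $r+2$. Use Lemma~\ref{lem:saving} with $j=1$ on $Y$, and Lemma~\ref{lem:radius} on $X$. We obtain
\[
\inl\le A_r+2t+1,\qquad\outl\le A_{r-1}+2k+2t+3,
\]
and hence $\od(G)\le L+4t+2k+4\le L+18$.

Otherwise, some free $x\in Y$ has $a(x)=t+1$ and $\ecc(x)\le r+1$. Then $(x,p)$ is a close $(1,t)$-pair. Let $w$ be the neighbour of $x$ given by Lemma~\ref{lem:short}. As $a(w)=t$, some geodesic from $x$ to $p$ starts with $xw$, and $xw$ is its critical edge. An $x$--$p$ path avoiding $xw$ contains a vertex $z\in Y$ of height at least $t+2$, because $p\notin Y$. Thus $a(z)\ge2t+2$, and the path has length at least
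\[
\bigl(a(z)-a(x)\bigr)+a(z)\ge(t+1)+(2t+2).
\]
So the value of $\mu$ for this geodesic is at least $2t+2$, and Lemma~\ref{lem:detour} applies to the pair $(x,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
A graph that is not centred has $\rho\ge r+1$. If $\od(G)>L+18$, then Lemma~\ref{lem:pair} gives a close pair, and Lemma~\ref{lem:odd} or Lemma~\ref{lem:even} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\lceil d^2/2\rceil+d=L+d+\varepsilon$. By Theorem~\ref{thm:stability}, we may assume that $G$ is centred. For odd $d$, the upper bound follows from Lemma~\ref{lem:odd}. For even $d$, take a centre with both labels zero as the core. Then $V(G)$ has type $(0,0,r)$, and Lemma~\ref{lem:radius} gives $\od(G)\le2A_r=L+d$. Since $d+\varepsilon\ge18$ for $d\ge17$, we have $f(d)\le\lceil d^2/2\rceil+d$ in that range.

For completeness, we recall the matching construction~\cite{CT,KLW}, in the form given in~\cite{AFLR}. Let $B_0$ be a single root. For $R\ge1$, form $B_R$ from a cycle of length $2R+1$ through a new root, by attaching a copy of $B_{R-1}$ at each of the two neighbours of that root. Copies are always attached by their roots. The root of $B_R$ has eccentricity $R$. A strong orientation directs each cycle cyclically. By induction, some vertex of $B_R$ is then at directed distance $A_R$ from the root, and the root is at directed distance $A_R$ from some vertex.

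Two copies of $B_r$ with a common root form a graph of diameter $2r$ and oriented diameter at least $2A_r$. A cycle of length $2r+3$ with copies of $B_r$ at two adjacent vertices has diameter $2r+1$ and oriented diameter at least $2A_r+2r+2$. In both cases this is $\lceil d^2/2\rceil+d$.
\end{proof}

The same building blocks show that the constant in Theorem~\ref{thm:stability} cannot be made negative. For $d=2r$, attach copies of $B_{r-1}$ at two vertices at distance two on a cycle of length $2r+2$. This graph has diameter $d$, radius $r+1$, and oriented diameter at least $2A_{r-1}+2r=L$. For $d=2r+1$, take a wheel with four spokes, subdivide each spoke into a path of length $r+1$, and attach two copies of $B_r$ at the hub. This graph has diameter $d$, its only vertex of eccentricity $r+1$ is the hub, and its oriented diameter is at least $2A_r=L$.

\end{document}
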